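\documentclass{article}

\usepackage{amssymb,amsmath,stmaryrd}

\newcommand\var[1]{\langle #1\rangle}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\TN{T_{\to\neg}}
\newcommand\EN{E_{\to\neg}}
\newcommand\Tk{\mathrm{Tk}}
\newcommand\Der{\mathcal{D}}
\newcommand\rul[3]{\dfrac{#1}{#2}\;\mbox{#3}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newenvironment{example}{\medskip\noindent{\em Example.}~}{\medskip}
\newenvironment{proof}{\noindent{\em Proof.}~}{\hfill$\square$\medskip}

\title{On the Decidability of Ticket Entailment with Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\TN$, Anderson and Belnap's logic of ticket entailment with
negation, is decidable. More precisely, it is 2-EXPTIME-complete and has the
finite model property, and the same holds for $\EN$, their logic of entailment
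with negation. The argument writes proofs as {\em schemes}, in the sense of
Dowek and Jiang: the hypotheses lose their names, and with them the order that
ticket entailment imposes on them.
\end{abstract}

\section{Introduction}

We give a decision procedure for ticket entailment with negation, obtained by
writing its proofs in a calculus where hypotheses are anonymous.

\subsection{A decision problem}

The three main logics of Anderson and Belnap \cite{AB} are relevant implication
$R$, entailment $E$, and ticket entailment $T$. All three are undecidable
\cite{Urquhart84}. Kripke proved in 1959 that the implicational systems $R_\to$
and $E_\to$ are decidable \cite{Kripke}, and Belnap and Wallace soon extended
his method to negation \cite{BW}. The logic $T$ resisted this method. The
decidability of $T_\to$ was established only half a century later, by Padovani
\cite{Padovani} and by Bimb\'o and Dunn \cite{BD}. These two proofs deal with
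implication alone and, to our knowledge, the decision problem for the
implication-negation system $\TN$ has remained open.

In this paper, we show that $\TN$ is decidable in doubly exponential time, that
this bound is optimal, and that each non-theorem is refuted by a finite matrix.

The proof also applies to $\EN$. The procedure of Belnap and Wallace for this
logic terminates by a well-quasi-ordering argument, which provides no
elementary bound. We obtain its exact complexity, which is the one Schmitz found
for $R_\to$ \cite{Schmitz}. Finally, we deduce that $T_\to$ has the finite model
property. This property is known for $R_\to$ \cite{MO}, but we know of no
earlier proof for $T_\to$.

\subsection{The order of the hypotheses}

In natural deduction for $T$, hypotheses are numbered as they are introduced,
and each formula carries the set of the hypotheses it depends on. From
$A \to B$, depending on $X$, and $A$, depending on $Y$, we may infer $B$ only if
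$\max X \leq \max Y$. The implication, or {\em ticket}, must not be more recent
than the fact it is applied to. For instance, the term
$$\lambda x\,\lambda f\,(f~x)$$
is not accepted as a proof of $A \to (A \to B) \to B$.

A context is therefore a word. This is an obstacle to Kripke's method, in which
a context is summed up by the number of occurrences of each formula.

\subsection{Proofs without names}

Dowek and Jiang \cite{DJ} have studied a calculus with a single variable
$\var{A}$ for each type $A$. A term of this calculus, called a {\em scheme}, does
not say which $\lambda_A$ binds a given occurrence of $\var{A}$. The ambiguity is
harmless, because every choice proves the same formula. In return, contexts
become sets, so that a finite stock of formulas gives a finite grammar of proofs.

This idea seems ill-suited to $T$, where the choice of the binders determines
whether an application is legal. But composition, unlike application, is legal
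whatever the order. If $D$ is the formula $p \to p$, the scheme
$$\lambda_D \lambda_D~(\var{D};\var{D})$$
where the semicolon is composition, can be read in two ways that use both
hypotheses, and both readings are correct in $T$. So we shall remove application
from the calculus. All that then remains of the names is that each $\lambda$ must
bind something, which is a matter of counting. Replacing modus ponens by
transitivity is an idea of Dwyer and Powers, for the implicational logic without
contraction (see \cite{AB,MM}).

\subsection{Reasoning by cases}

The difficulty is to show that a finite stock of formulas suffices. Negation
allows reasoning by cases, and a scheme that proves $G$ by cases does so by
proving $\neg G \to G$, which need not be a subformula of the goal. Nested case
analyses seem to call for formulas of unbounded depth. The heart of this paper is
that two layers of implications above the subformulas are always enough.

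\medskip

After defining the scheme-calculus (Section \ref{secschemes}), we introduce an
auxiliary sequent calculus that has the subformula property (Section
\ref{secsequents}) and translate its derivations into schemes (Section
\ref{sectrees}). We then deduce decidability (Section \ref{secdec}) and the
finite model property (Section \ref{secfmp}). Apart from Dickson's lemma, earlier
results are used without proof only for the lower bound. The techniques we
borrow are credited where they appear.

\section{A scheme-calculus for entailment}
\label{secschemes}

\subsection{The logics}

Formulas are built from atoms with $\to$, which associates to the right, and
$\neg$.

\begin{definition}[The logics \cite{AB}]
The logic $\TN$ has the rule of modus ponens and the axioms
$$\begin{array}{ll@{\qquad}ll}
\mathsf{I} & A \to A &
\mathsf{Con} & (A \to \neg B) \to B \to \neg A\\
\mathsf{B} & (B \to C) \to (A \to B) \to A \to C &
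\mathsf{Red} & (A \to \neg A) \to \neg A\\
\mathsf{B'} & (A \to B) \to (B \to C) \to A \to C &
\mathsf{DN} & \neg\neg A \to A\\
\mathsf{W} & (A \to A \to B) \to A \to B
\end{array}$$
The logic $\EN$ has, in addition, the axiom $\mathsf{E}$:
$((A \to A) \to B) \to B$. The logic $T_\to$ is the negation-free system given by
the left column.
\end{definition}

From now on, $L$ is either $\TN$ or $\EN$, and {\em theorem} means theorem of
$L$. Theorems are closed under substitution and under transitivity of
implication. The formula $A \to \neg\neg A$ follows from $\mathsf{I}$ and
$\mathsf{Con}$, and the axioms $\mathsf{B}$, $\mathsf{B'}$, and $\mathsf{Con}$
allow us to replace a subformula by a provably equivalent one. Thus, {\em we
identify $\neg\neg A$ with $A$}. The axiom $\mathsf{DN}$ becomes an instance of
$\mathsf{I}$, and $\mathsf{Con}$ becomes $(A \to B) \to \neg B \to \neg A$.

We write
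$$[A,B] ~=~ A \to \neg B$$
to be read ``$A$ and $B$ are incompatible''. Every implication has this form, as
$A \to B$ is $[A, \neg B]$. The letters $D$, $D'$ always denote implications. An
{\em identity} is a formula of the form $A \to A$.

\begin{proposition}
\label{prefix}
A formula $F$ is a theorem if and only if $(p \to p) \to F$ is a theorem for some
atom $p$ of $F$.
\end{proposition}

\begin{proof}
The condition is sufficient by modus ponens. For the converse, note first that,
for each $C$, the formula $(p \to p) \to C \to C$ is a theorem for some atom $p$.
This follows by induction on $C$ from the axioms
$(B \to B) \to (A \to B) \to A \to B$ and $(A \to A) \to \neg A \to \neg A$.

We now find an atom $p$ by induction on the proof of $F$. If $F$ is an axiom, it
is an implication $A \to B$, so $\mathsf{B'}$ gives $(B \to B) \to F$ and we use
the remark above. If $F$ comes from $G$ and $G \to F$, we use the induction
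hypothesis for $G$ and transitivity. Finally, if $p$ does not occur in $F$, we
substitute an atom of $F$ for it.
\end{proof}

\subsection{The calculus}

\begin{definition}[Conversion]
The relation $\rhd$ consists of the pairs
$$(A \to A \to B) \rhd (A \to B) \qquad
(A \to B) \rhd (\neg B \to \neg A) \qquad
(A \to \neg A) \rhd \neg A$$
and, when $L$ is $\EN$, of the pairs $((A \to A) \to B) \rhd B$.
\end{definition}

\begin{definition}[Schemes]
The {\em schemes} are generated by the grammar
$$t = \var{A}~|~1_A~|~\lambda_A t~|~(t;t')$$
A {\em context} is a finite multiset of formulas. A multiset $\Gamma$ is a
{\em contraction} of $\Gamma'$ if they have the same elements and
$\Gamma \leq \Gamma'$ as vectors of multiplicities.
\end{definition}

\begin{figure}[t]
\noindent\framebox{\parbox{0.97\columnwidth}{
$$\rul{}{A \vdash \var{A} : A}{ax} \qquad
\rul{}{\vdash 1_A : A \to A}{unit} \qquad
\rul{\Gamma, A \vdash t : B}{\Gamma \vdash \lambda_A t : A \to B}{abs}$$
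$$\rul{\Gamma \vdash t : A \to B \qquad \Gamma' \vdash u : B \to C}
{\Gamma, \Gamma' \vdash (t;u) : A \to C}{comp}$$
$$\rul{\Gamma, A, A \vdash t : B}{\Gamma, A \vdash t : B}{contr} \qquad
\rul{\Gamma \vdash t : A}{\Gamma \vdash t : B}{conv, if $A \rhd B$}$$}}
\caption{Schemes for entailment\label{figschemes}}
\end{figure}

Schemes are typed by the rules of Figure \ref{figschemes}. We write
$\Gamma \vdash A$ when $\Gamma \vdash t : A$ is derivable for some $t$. From
$\Gamma \vdash A \to B$, the rules ax, comp, and abs yield
$$\Gamma \vdash (C \to A) \to C \to B \qquad\mbox{and}\qquad
\Gamma \vdash (B \to C) \to A \to C$$
We call these derived rules {\em prefixing} and {\em suffixing}.

\begin{example}
Let $D_i = (A \to B_i)$ for $i = 1, 2$, and $G = (A \to C)$. Prefixing gives
$B_i \to C \vdash D_i \to G$. Converting $D_1 \to G$ to $\neg G \to \neg D_1$ and
composing, we get
$$B_1 \to C,~\neg D_1 \to D_2,~B_2 \to C \vdash \neg G \to G$$
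and $(\neg G \to G) \rhd G$. This proves $G$ by cases on ``$D_1$ or $D_2$''.
\end{example}

\subsection{Soundness}

To prove soundness, we restore the names. Fix a sequence $H_1, H_2, \ldots$ in
which every formula occurs infinitely often, and let $\max \varnothing = 0$.

\begin{definition}[Numbered hypotheses]
The relation $X \models A$, where $X$ is a finite set of positive integers, is
the least relation such that
\begin{itemize}
\item $\{i\} \models H_i$, and $\varnothing \models A$ for each axiom $A$,
\item if $X \models A \to B$, $Y \models A$, and $\max X \leq \max Y$, then
$X \cup Y \models B$.
\end{itemize}
\end{definition}

Thus, $\varnothing \models A$ means that $A$ is a theorem. The third item below
is the deduction theorem of \cite{AB}.

\begin{proposition}
\label{numbered}
~
\begin{enumerate}
\item If $A \to B$ is a theorem and $X \models A$, then $X \models B$.
\item If $X \models A \to B$ and $Y \models B \to C$, then
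$X \cup Y \models A \to C$.
\item If $X \cup \{i\} \models B$ and $i > \max X$, then $X \models H_i \to B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first item is immediate. For the second, if $\max X \leq \max Y$, then
$\mathsf{B'}$ gives $X \models (B \to C) \to A \to C$, which can be applied to
$Y \models B \to C$. Otherwise, we use $\mathsf{B}$ symmetrically.

The third is proved by induction on the derivation. For a hypothesis, we use
$\mathsf{I}$. Otherwise, the premises are $Y \models A \to B$ and $Z \models A$,
and $i \in Z$ because $\max Y \leq \max Z$. By induction hypothesis,
$Z \setminus \{i\} \models H_i \to A$. If $i \notin Y$, we conclude by the second
item. If $i \in Y$, we have $Y \setminus \{i\} \models H_i \to A \to B$ by
induction hypothesis, and $Z \setminus \{i\} \models (A \to B) \to H_i \to B$ by
$\mathsf{B'}$. Hence $X \models H_i \to H_i \to B$, and we use $\mathsf{W}$.
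\end{proof}

\begin{theorem}[Soundness]
\label{sound}
If $\vdash B$, then $B$ is a theorem.
\end{theorem}

\begin{proof}
We show by induction that, if $A_1, \ldots, A_n \vdash B$, then
$\{i_1, \ldots, i_n\} \models B$ for {\em all} integers $i_1, \ldots, i_n$,
distinct or not, such that $H_{i_k} = A_k$. The rules ax and unit are immediate.
For contr, we use the same integer twice. The rules conv, comp, and abs are
handled by the three items of Proposition \ref{numbered}, choosing for the
discharged hypothesis an integer greater than the others.
\end{proof}

\section{Sequents with tickets}
\label{secsequents}

\subsection{The rules}

The judgement $\Gamma \vdash [A,B]$ says that two formulas are incompatible. To
reason by cases, it is convenient to allow more than two.

\begin{definition}[Sequent]
A {\em sequent} $\Gamma \mid \Delta$ consists of a finite multiset $\Gamma$ of
implications, called its {\em tickets}, and a finite multiset $\Delta$ of
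{\em at least two} formulas.
\end{definition}

The rules are those of Figure \ref{figsequents}. A rule applies only when its
premises and its conclusion all have at least two formulas on the right.

\begin{figure}[t]
\noindent\framebox{\parbox{0.97\columnwidth}{
$$\rul{}{~\mid A, \neg A}{id} \qquad
\rul{}{[A,B] \mid A, B}{use} \qquad
\rul{\Gamma \mid \Delta, A \qquad \Gamma' \mid \Delta', \neg A}
{\Gamma, \Gamma' \mid \Delta, \Delta'}{cut}$$
$$\rul{\Gamma, D \mid A, B}{\Gamma \mid D, \neg [A,B]}{intro} \qquad
\rul{\Gamma, D \mid \Delta}{\Gamma \mid \Delta, D}{move}$$
$$\rul{\Gamma, D, D \mid \Delta}{\Gamma, D \mid \Delta}{c$_1$} \qquad
\rul{\Gamma \mid \Delta, A, A}{\Gamma \mid \Delta, A}{c$_2$} \qquad
\rul{\Gamma \mid \Delta, A \to A}{\Gamma \mid \Delta}{del, for $\EN$ only}$$}}
\caption{Sequents with tickets\label{figsequents}}
\end{figure}

\begin{proposition}
\label{eta}
Each formula $A$ has an atom $p$ such that $p \to p \mid A, \neg A$ is derivable
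without the rule del.
\end{proposition}

\begin{proof}
By induction on $A$. For an atom, this is the rule use. The sequent is the same
for $A$ and $\neg A$. If $A = (B \to C)$, we cut $A \mid B, \neg C$ with
$p \to p \mid C, \neg C$ and apply intro with $D = A$.
\end{proof}

\begin{definition}[Closed set]
A finite non-empty set $\Phi$ of formulas is {\em closed} if it is closed under
subformulas and negation, and contains $p \to p$ for each of its atoms $p$. A
sequent is {\em $\Phi$-derivable} if it has a derivation all of whose formulas
belong to $\Phi$.
\end{definition}

We fix a closed set $\Phi$. In the rest of this section, we consider only
formulas whose atoms are in $\Phi$. By substitution, a theorem of this kind has a
proof made of such formulas.

\subsection{A phase model}

We interpret arbitrary formulas by means of $\Phi$-derivable sequents. The
construction adapts Girard's phase semantics \cite{Girard}, in the syntactic
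form used in \cite{Lafont,OT}.

A {\em pair} $(\Theta \mid \Lambda)$ consists of a finite multiset $\Theta$ of
implications of $\Phi$ and a finite multiset $\Lambda$ of formulas of $\Phi$, of
any size. Pairs are added componentwise, and sets of pairs elementwise. Let
$\Der$ be the set of the pairs that are $\Phi$-derivable sequents, and
$\mathcal{P}$ the set of those where $\Lambda$ is non-empty. For
$X \subseteq \mathcal{P}$, let
$$X^\bot = \{y \in \mathcal{P} ~:~ x + y \in \Der \mbox{ for all } x \in X\}$$
A set of this form is called a {\em fact}. As usual, $X \subseteq X^{\bot\bot}$
and $X^{\bot\bot\bot} = X^\bot$.

\begin{definition}[Interpretation]
We associate a fact $\sem{A}$ to each formula, and two sets of pairs $\Tk(D)$ and
$D^\bullet$ to each implication $D = [A,B]$, by
\begin{itemize}
\item $\sem{p} = \{(~\mid \neg p)\}^\bot$ and $\sem{\neg A} = \sem{A}^\bot$,
\item $\Tk(D) = \{(\Theta \mid~) ~:~
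(\Theta \mid~) + \sem{A} + \sem{B} \subseteq \Der\}$,
\item $D^\bullet = \{(\Theta \mid D') ~:~ (\Theta, D' \mid~) \in \Tk(D)\}$,
\item $\sem{D} = (D^\bullet)^{\bot\bot}$.
\end{itemize}
\end{definition}

Informally, $\Tk(D)$ contains the collections of tickets of $\Phi$ that can do
the work of $D$. In $D^\bullet$, one ticket of the collection has been moved to
the right.

\begin{proposition}
\label{truth}
If $A \in \Phi$, then $\sem{A} = \{(~\mid \neg A)\}^\bot$ and
$(~\mid A) \in \sem{A}$. If $D \in \Phi$, then $(D \mid~) \in \Tk(D)$.
\end{proposition}

\begin{proof}
Let $X_A = \{(~\mid \neg A)\}^\bot$. By the rule id, $(~\mid A) \in X_A$, hence
$X_A^\bot \subseteq X_{\neg A}$. The rule cut gives the converse inclusion, so
$X_A^\bot = X_{\neg A}$.

We prove $\sem{A} = X_A$ by induction. Only the case of an implication
$D = [A,B]$ remains. As $\sem{A} = X_A$ and $\sem{B} = X_B$, the pair
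$(\Theta \mid~)$ is in $\Tk(D)$ if and only if $(\Theta \mid A, B) \in \Der$. One
direction uses $(~\mid A) \in X_A$ and $(~\mid B) \in X_B$, and the other uses
two cuts. So the rule use gives $(D \mid~) \in \Tk(D)$, that is
$(~\mid D) \in D^\bullet$, and the rule intro gives $D^\bullet \subseteq X_D$.
Therefore
$$X_D = X_{\neg D}^\bot = \{(~\mid D)\}^{\bot\bot} \subseteq
(D^\bullet)^{\bot\bot} \subseteq X_D$$
and $\sem{D} = X_D$.
\end{proof}

\begin{definition}[Validity]
Let $\Gamma$ be a multiset of implications and $\Delta$ a multiset of formulas,
not necessarily in $\Phi$. An {\em instance} of $\Gamma \mid \Delta$ is a sum of
one element of $\Tk(D)$ for each occurrence $D$ in $\Gamma$ and one element of
$\sem{A}$ for each occurrence $A$ in $\Delta$. A sequent is {\em valid} if all
its instances are in $\Der$.
\end{definition}

An instance of $\Gamma \mid \Delta$ has at least as many formulas on the right as
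$\Delta$. Note also that $~\mid A, \neg B$ is valid if and only if
$\sem{A} \subseteq \sem{B}$.

\begin{proposition}
\label{valid}
The rules of Figure \ref{figsequents} preserve validity.
\end{proposition}

\begin{proof}
We consider each rule in turn.
\begin{itemize}
\item {\em id, use.} These sequents are valid by the definitions of
$\sem{\neg A}$ and $\Tk$.

\item {\em cut.} Let $x$ and $x'$ be instances of $\Gamma \mid \Delta$ and
$\Gamma' \mid \Delta'$. As $\Delta$ is non-empty, $x \in \mathcal{P}$. By the
first premise, $x \in \sem{A}^\bot = \sem{\neg A}$. So $x + x'$ is an instance of
the second premise.

\item {\em move.} Let $x$ be an instance of $\Gamma \mid \Delta$. For each
$(\Theta \mid D') \in D^\bullet$, the premise gives
$x + (\Theta, D' \mid~) \in \Der$, and the rule move gives
$x + (\Theta \mid D') \in \Der$. Thus $x \in (D^\bullet)^\bot = \sem{D}^\bot$, as
required.

\item {\em intro.} Let $u$ be an instance of $(\Gamma \mid~)$ and
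$z \in \sem{\neg [A,B]} = ([A,B]^\bullet)^\bot$. For each
$(\Theta \mid D') \in D^\bullet$, the premise gives
$u + (\Theta, D' \mid~) \in \Tk([A,B])$. Hence
$u + (\Theta \mid D') \in [A,B]^\bullet$ and
$u + z + (\Theta \mid D') \in \Der$. Thus
$u + z \in (D^\bullet)^\bot = \sem{D}^\bot$, as required.

\item {\em c$_1$, c$_2$.} Write an instance of the conclusion as $x + y$, where
$y$ is the summand of the contracted formula. Then $x + y + y$ is an instance of
the premise, and the rules c$_1$ and c$_2$ lead from it to $x + y$.

\item {\em del.} By Proposition \ref{eta} and the previous cases,
$p \to p \mid A, \neg A$ is valid for some $p$. By Proposition \ref{truth},
$(p \to p \mid~)$ is in $\Tk(p \to p)$, hence in $\Tk(A \to A)$. So
$(~\mid p \to p) \in \sem{A \to A}$. If $x$ is an instance of the conclusion, the
premise gives $x + (~\mid p \to p) \in \Der$, and the rule del gives
$x \in \Der$.
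\end{itemize}
This covers all the rules.
\end{proof}

\subsection{The subformula property}

Modus ponens is not among our rules. To handle it, we use a metavaluation, in
the style of Meyer \cite{Meyer}.

\begin{definition}[Metavaluation]
The value $v(A) \in \{0,1\}$ is defined by $v(p) = 1$, $v(\neg A) = 1 - v(A)$,
and
$$v(A \to B) = 1 \quad\mbox{if and only if}\quad
\sem{A} \subseteq \sem{B} \mbox{ and } v(A) \leq v(B)$$
\end{definition}

\begin{proposition}
\label{meta}
If $F$ is a theorem, then $v(F) = 1$.
\end{proposition}

\begin{proof}
Modus ponens preserves the value $1$. For each axiom $F_1 \to F_2$, we check,
with Proposition \ref{valid}, that $~\mid F_1, \neg F_2$ is valid and that
$v(F_1) \leq v(F_2)$. This is clear for $\mathsf{I}$.
\begin{itemize}
\item $\mathsf{B}$, $\mathsf{B'}$. The axiom is $D \to D' \to A \to C$, where
$D$ and $D'$ are $A \to B$ and $B \to C$ in some order. The rules use and cut
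give $D, D' \mid A, \neg C$, and we apply intro twice. If $v(D) = 1$, the sequent
given by use for $D$ is valid without its ticket. So $D' \mid A, \neg C$ is
valid, and so is $~\mid D', \neg (A \to C)$. If moreover $v(D') = 1$, then
likewise $~\mid A, \neg C$ is valid, and $v(A) \leq v(B) \leq v(C)$, so
$v(A \to C) = 1$. Thus $v(D) = 1$ implies $v(D' \to A \to C) = 1$.

\item $\mathsf{W}$. Let $D = (A \to A \to B)$. The rules use and move give
$~\mid A, \neg B, A \to B$. So cut and c$_2$ lead from
$\Gamma \mid A, \neg (A \to B)$ to $\Gamma \mid A, \neg B$. Taking $\Gamma = D$
and applying intro, we get $~\mid D, \neg (A \to B)$. If $v(D) = 1$, we may take
$\Gamma$ empty, so $\sem{A} \subseteq \sem{B}$. In that case $v(A) = 1$ implies
$v(A \to B) = 1$ and then $v(B) = 1$. So $v(A) \leq v(B)$, and $v(A \to B) = 1$.

\item $\mathsf{Con}$. The rules use and intro give
$~\mid [A,B], \neg [B,A]$. The condition defining $v([A,B]) = 1$ is symmetric in
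$A$ and $B$.

\item $\mathsf{Red}$. The rules use, move, and c$_2$ give $~\mid [A,A], A$. If
$v([A,A]) = 1$, then $v(A) \leq v(\neg A)$, so $v(\neg A) = 1$.

\item $\mathsf{E}$. The rules use, move, and del give
$~\mid (A \to A) \to B, \neg B$. The inequality follows from $v(A \to A) = 1$.
\end{itemize}
So all the axioms have value $1$.
\end{proof}

\begin{theorem}[Subformula property]
\label{subformula}
If $A, B \in \Phi$ and $A \to B$ is a theorem, then $~\mid A, \neg B$ is
$\Phi$-derivable.
\end{theorem}

\begin{proof}
By Propositions \ref{truth} and \ref{meta},
$(~\mid A) \in \sem{A} \subseteq \sem{B} = \{(~\mid \neg B)\}^\bot$.
\end{proof}

\section{From sequents to schemes}
\label{sectrees}

We have not yet shown that the sequent calculus is sound. This is not obvious,
as we have given no reading in $L$ to a sequent with three formulas on the right.
We shall read it as a tree of binary incompatibilities.

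Let $\Phi_0 = \Phi$ and
$$\Phi_{k+1} = \Phi_k \cup \{[A,B],~\neg [A,B] ~:~ A, B \in \Phi_k\}$$
{\em In this section, $\Gamma \vdash A$ refers to derivations all of whose
formulas are in $\Phi_2$.} For $A, B, G \in \Phi_1$, the rules conv and comp give
\begin{itemize}
\item {\em symmetry}: if $\Gamma \vdash [A,B]$, then $\Gamma \vdash [B,A]$,
\item {\em joining}: if $\Gamma \vdash [A,G]$ and $\Gamma' \vdash [\neg G,B]$,
then $\Gamma, \Gamma' \vdash [A,B]$.
\end{itemize}

\subsection{Trees}

For each $G \in \Phi$, we take infinitely many symbols, called the {\em ordinary
ports} of type $G$. When $L$ is $\EN$, we add one {\em free port} of type $G$ for
each identity $G$ of $\Phi$. When $L$ is $\TN$, there are no free ports.

\begin{definition}[Ends and trees]
{\em Ends} and {\em trees} are defined by mutual induction. Each has a context
and a non-empty set of ports, and an end also has a type in $\Phi$.
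\begin{itemize}
\item A port $s$ of type $G$ is an end of type $G$, with the empty context and
the set of ports $\{s\}$.
\item If $D \in \Phi$, a tree with context $\Gamma, D$ and ports $S$ gives an end
of type $\neg D$, with context $\Gamma$ and ports $S$.
\item A derivable judgement $\Gamma_0 \vdash [G_1,G_2]$, together with an end of
type $G_i$, context $\Gamma_i$, and ports $S_i$, for $i = 1, 2$, gives a tree
with ports $S_1 \cup S_2$. Its context may be chosen to be any contraction of
$\Gamma_0, \Gamma_1, \Gamma_2$.
\end{itemize}
In the last clause, we speak of the {\em root} and the {\em two ends} of the
tree. We write $\Gamma \Vdash S$ when there is a tree with context $\Gamma$ and
ports $S$.
\end{definition}

The second clause is a case analysis: either $\neg D$ holds, or $D$ is available
as a ticket and the reasoning goes on in the subtree.

\subsection{Collapsing a tree}

A tree with at most two ordinary ports can be turned into a single scheme. The
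formulas needed to do so do not depend on its height.

\begin{definition}[Representative]
Let $s$ and $s'$ be distinct ordinary ports, of types $C$ and $C'$, and let $S$
be a set of ports containing no other ordinary port. A {\em representative} of
$S$ is
\begin{itemize}
\item the formula $\neg [C,C']$, if $S$ contains both $s$ and $s'$,
\item the formula $C$, if it contains $s$ and not $s'$,
\item the formula $C'$, if it contains $s'$ and not $s$,
\item any identity of $\Phi$, if it contains neither.
\end{itemize}
\end{definition}

\begin{proposition}[Collapse]
\label{collapse}
Let $s$, $s'$, and $S$ be as above.
\begin{enumerate}
\item If there is an end of type $G$ with context $\Gamma$ and ports $S$, then
$\Gamma \vdash [\neg G, Z]$ for some representative $Z$ of $S$.
\item If $\Gamma \Vdash S$, then $\Gamma \vdash \neg Z$ for some representative
$Z$ of $S$.
\end{enumerate}
\end{proposition}

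\begin{proof}
By mutual induction. Note that representatives are in $\Phi_1$. If the end is a
port, we take $Z = G$ and use the rule unit. If it comes from a tree, then
$G = \neg D$ and $\Gamma, D \vdash \neg Z$ by induction hypothesis, so the rule
abs gives $\Gamma \vdash [D,Z]$.

Consider a tree with root $\Gamma_0 \vdash [G_1,G_2]$. By induction hypothesis,
$\Gamma_i \vdash [\neg G_i, Z_i]$, where $Z_i$ represents $S_i$. By joining,
symmetry, and contraction, we get $\Gamma \vdash [Z_1,Z_2]$ and
$\Gamma \vdash [Z_2,Z_1]$. Let $P_i = S_i \cap \{s,s'\}$. Up to exchanging the
two ends, there are five cases.
\begin{itemize}
\item $P_1$ is empty. Then $S_1$ contains a free port, so $L$ is $\EN$. As $Z_1$
is an identity, $[Z_1,Z_2] \rhd \neg Z_2$, and $Z_2$ represents $S$.

\item $P_1 = P_2 \neq \varnothing$. Then $Z_1 = Z_2$ represents $S$, and
$[Z_1,Z_1] \rhd \neg Z_1$.

\item $P_1 = \{s\}$ and $P_2 = \{s'\}$. Then $[Z_1,Z_2]$ is $[C,C']$.

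\item $P_1 = \{s\}$ and $P_2 = \{s,s'\}$. Then $[Z_1,Z_2]$ is
$C \to C \to \neg C'$, which converts to $[C,C']$.

\item $P_1 = \{s'\}$ and $P_2 = \{s,s'\}$. Then $[Z_1,Z_2]$ is
$C' \to [C,C']$. The rules ax, conv, and abs give $\vdash [C,C'] \to [C',C]$.
Composing, we get $\Gamma \vdash C' \to C' \to \neg C$. This formula converts to
$[C',C]$, and then to $[C,C']$.
\end{itemize}
In the last three cases, $[C,C']$ is the negation of the representative of $S$.
All the formulas used are in $\Phi_2$.
\end{proof}

\subsection{Cuts between trees}

A port may occur many times in a tree. So, to cut two trees, we must copy each of
them into the other, as in Gentzen's elimination of the mix rule. We must also
lose no ticket and no other port, since there is no weakening.

\begin{proposition}[Cut]
\label{treecut}
Let $g$ and $g'$ be ordinary ports of types $A$ and $\neg A$, and let $S$ and
$S'$ be non-empty sets of ports containing neither $g$ nor $g'$. If
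$\Gamma \Vdash S \cup \{g\}$ and $\Gamma' \Vdash S' \cup \{g'\}$, then
$\Gamma, \Gamma' \Vdash S \cup S'$.
\end{proposition}

\begin{proof}
By induction on the sum of the heights of the two trees. Let the first have root
$\Gamma_0 \vdash [G_1,G_2]$ and ends $e_1$, $e_2$, with contexts $\Gamma_i$ and
ports $S_i$. We use primed letters for the second. Call $e_i$ {\em pure} if
$S_i = \{g\}$, and $e'_i$ {\em pure} if $S'_i = \{g'\}$. As $S$ and $S'$ are
non-empty, each tree has at most one pure end.

An end $e_i$ that is not pure can be {\em cleaned}, as follows. If
$g \notin S_i$, we leave it unchanged. Otherwise, it has at least two ports, so
it comes from a tree of smaller height, with context $\Gamma_i, \neg G_i$ and
ports $S_i$. We apply the induction hypothesis to this tree and to the whole
second tree. This gives an end of type $G_i$, with context $\Gamma_i, \Gamma'$
and ports $(S_i \setminus \{g\}) \cup S'$. The ends $e'_i$ that are not pure are
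cleaned symmetrically.
\begin{itemize}
\item Suppose that one tree, say the first, has no pure end. We keep its root and
clean its two ends. At least one of them contained $g$, so the new tree has ports
$S \cup S'$. Before contraction, its context is $\Gamma_0, \Gamma_1, \Gamma_2$
with one or two copies of $\Gamma'$.

\item Otherwise, by symmetry of the roots, we may assume that $e_2$ and $e'_2$
are pure. Proposition \ref{collapse}(1) gives $\Gamma_2 \vdash [\neg G_2, A]$ and
$\Gamma'_2 \vdash [\neg G'_2, \neg A]$. Joining these judgements to the roots, we
get $\Gamma_0, \Gamma_2 \vdash [G_1, A]$ and
$\Gamma'_0, \Gamma'_2 \vdash [G'_1, \neg A]$, hence
$$\Gamma_0, \Gamma_2, \Gamma'_0, \Gamma'_2 \vdash [G_1, G'_1]$$
We take this judgement as a root, and attach to it the cleaned ends $e_1$ and
$e'_1$. As $S_1 \setminus \{g\} = S$ and $S'_1 \setminus \{g'\} = S'$, the new
tree has ports $S \cup S'$. Before contraction, its context is
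$\Gamma_0, \Gamma_1, \Gamma_2, \Gamma'_0, \Gamma'_1, \Gamma'_2$, with possibly a
copy of $\Gamma$ and possibly a copy of $\Gamma'$.
\end{itemize}
In both cases, $\Gamma, \Gamma'$ is a contraction of this context.
\end{proof}

\subsection{Completeness}

\begin{proposition}
\label{embed}
Let $\Gamma \mid A_1, \ldots, A_k$ be $\Phi$-derivable, and let
$s_1, \ldots, s_k$ be ports of types $A_1, \ldots, A_k$, not necessarily
distinct. Then $\Gamma \Vdash \{s_1, \ldots, s_k\} \cup J$ for some set $J$ of
free ports.
\end{proposition}

\begin{proof}
By induction on the derivation.
\begin{itemize}
\item {\em id, use.} We attach the two ports to the root $\vdash [A, \neg A]$ or
to the root $[A,B] \vdash [A,B]$.

\item {\em cut.} We apply the induction hypothesis to the premises, with fresh
ordinary ports for $A$ and $\neg A$. As $\Delta$ and $\Delta'$ are non-empty,
Proposition \ref{treecut} applies.

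\item {\em intro.} We apply the induction hypothesis with two distinct ordinary
ports. Proposition \ref{collapse}(2) gives $\Gamma, D \vdash [A,B]$. By the rule
abs, $\Gamma \vdash [D, \neg [A,B]]$, and we attach the two given ports to this
root.

\item {\em move.} We take the root $\vdash [D, \neg D]$. The first end is the
port given for $D$. The second comes from the tree given by the induction
hypothesis, whose context is $\Gamma, D$.

\item {\em c$_1$, c$_2$.} For c$_1$, we contract the context of the tree. For
c$_2$, we apply the induction hypothesis with the same port for the two
occurrences.

\item {\em del.} We apply the induction hypothesis with the free port of type
$A \to A$, and put this port in $J$.
\end{itemize}
This covers all the rules.
\end{proof}

\begin{theorem}[Completeness]
\label{complete}
Let $\Phi$ be a closed set and $A, B \in \Phi$. The following are equivalent.
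\begin{enumerate}
\item The formula $A \to B$ is a theorem.
\item The sequent $~\mid A, \neg B$ is $\Phi$-derivable.
\item The judgement $\vdash A \to B$ has a derivation with all its formulas in
$\Phi_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement implies the second by Theorem \ref{subformula}. The second
implies the third by Proposition \ref{embed}, with two distinct ordinary ports,
and Proposition \ref{collapse}(2). The third implies the first by Theorem
\ref{sound}.
\end{proof}

\section{Decidability}
\label{secdec}

\subsection{Contexts as sets}

It remains to search for a scheme over the finite set $\Phi_2$, whose cardinality
we write $m$. For this, we follow Schmitz's treatment of contraction
\cite{Schmitz}, and Rackoff's argument \cite{Rackoff} as extended to trees by
Demri, Jurdzi\'nski, Lachish, and Lazi\'c \cite{DJLL}. We include the proofs,
which are short.

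We separate the two roles of a context. A set, as in \cite{DJ}, says which
hypotheses are available, and a vector counts their occurrences.

\begin{definition}[Counted judgement]
A {\em counted judgement} has the form $U; \Gamma \vdash A$, where
$U \subseteq \Phi_2$, $\Gamma \in {\mathbb N}^m$ is a multiset over $\Phi_2$, and
$A \in \Phi_2$. Its {\em state} is $(U,A)$. The rules are
$$\rul{}{U; A \vdash A}{$A \in U$} \qquad
\rul{}{U; \varnothing \vdash A \to A}{} \qquad
\rul{U \cup \{A\}; \Gamma, A \vdash B}{U; \Gamma \vdash A \to B}{}$$
together with comp and conv, in which $U$ is the same in all judgements. There is
no contraction.
\end{definition}

\begin{proposition}
\label{counted}
The judgement $\vdash A$ has a derivation with all its formulas in $\Phi_2$ if
and only if $\varnothing; \Gamma \vdash A$ is derivable for some $\Gamma$.
\end{proposition}

\begin{proof}
If $\Gamma \vdash A$ and $U$ contains the elements of $\Gamma$, then
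$U; \Gamma' \vdash A$ for some $\Gamma' \geq \Gamma$. This is proved by
induction, skipping the contractions.

Conversely, if $U; \Gamma \vdash A$, then $\Gamma_U \vdash A$, where $\Gamma_U$
keeps the occurrences of the formulas of $U$ only. This is again an induction.
When a formula that is not in $U$ is discharged, we first contract all its
occurrences into one.
\end{proof}

There are $N = m 2^m$ states. Let $h_0 = N$ and
$h_i = N h_{i-1}^{\,i} + h_{i-1}$, and let $h = h_m$. As
$h_i \leq 2N h_{i-1}^{\,i}$, we have $h \leq (2N)^{(m+1)!}$.

\begin{proposition}
\label{height}
If a counted judgement is derivable, then some counted judgement with the same
state has a derivation of height at most $h$.
\end{proposition}

\begin{proof}
Read a branch from its leaf to the root. Each step adds to $\Gamma$ a vector
whose entries are at least $-1$. This is the vector of the other premise for
comp, zero for conv, and minus a unit vector for an abstraction. To
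{\em shorten} a sequence of steps is to remove, any number of times, the steps
between two positions with the same state, and to recompute the vectors from the
start. Shortening a branch, and discarding the other premises of the removed
steps, gives a derivation with the same final state, provided no entry becomes
negative.

We claim that a sequence in which $i$ given coordinates stay non-negative can be
shortened to at most $h_i$ steps, keeping them non-negative. For $i = 0$, we
remove the repetitions of states. For $i > 0$, consider the first position $j$
where one of the $i$ coordinates is at least $h_{i-1}$, or the last position if
there is none. Before $j$, we remove the steps between positions that agree on
the state and on the $i$ coordinates. At most $N h_{i-1}^{\,i}$ steps remain
there, and these coordinates are unchanged at $j$. If steps remain after $j$, we
shorten them by the induction hypothesis for the other $i-1$ coordinates. At most
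$h_{i-1}$ are left, so the large coordinate stays non-negative too.

By the claim for $i = m$, a derivation of minimal size with the given final
state has no branch of more than $h$ steps.
\end{proof}

\begin{theorem}[Decidability]
\label{upper}
The logics $\TN$ and $\EN$ are decidable in deterministic time
$2^{2^{O(n^4 \log n)}}$, where $n$ is the size of the formula.
\end{theorem}

\begin{proof}
Let $\Phi$ be the least closed set containing the formula $F$. It has $O(n)$
elements, so $m = O(n^4)$. By Proposition \ref{prefix}, Theorem \ref{complete},
and Propositions \ref{counted} and \ref{height}, $F$ is a theorem if and only if,
for some atom $p$ of $F$, a counted judgement with state
$(\varnothing, (p \to p) \to F)$ has a derivation of height at most $h$.

For $k \leq h$, let $R_k$ be the set of the counted judgements derivable with
height at most $k$, in which every entry greater than $h - k$ has been replaced
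by $h - k$. As a rule decreases an entry by at most one, $R_{k+1}$ is obtained by
applying the rules to the elements of $R_k$ and truncating at $h - k - 1$. Each
set has at most $N(h+1)^m$ elements. So $R_h$ is computed in time polynomial in
this number, which is $2^{2^{O(m \log m)}}$.
\end{proof}

\subsection{Optimality}

To see that a double exponential is needed, we translate $R_\to$ into $L$. That
$R$ can be interpreted in $T$ is an idea of Meyer and Giambrone \cite{MG}, who
treat the positive logics.

The logic $R_\to$ is given by the rules ax, abs, and contr, and by application,
which leads from $\Gamma \vdash A \to B$ and $\Gamma' \vdash A$ to
$\Gamma, \Gamma' \vdash B$. We use three known results.
\begin{itemize}
\item Provability in $R_\to$ is 2-EXPTIME-hard \cite{Schmitz}.
\item Every negation-free theorem of $\EN$ is a theorem of $R_\to$ \cite{AB}.
\item A formula is a theorem of $R_\to$ if and only if it holds at $0$ in every
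join-semilattice with a least element $0$, for every assignment of sets of points
to the atoms. Here $A \to B$ holds at $x$ when $B$ holds at $x \vee y$ for each
$y$ at which $A$ holds \cite{Urquhart72}.
\end{itemize}

Let $o$ be a new atom and $K = (o \to o \to o)$. For negation-free formulas, let
$p^* = (o \to p)$ and $(A \to B)^* = (o \to A^* \to B^*)$. Every $A^*$ is an
implication with antecedent $o$.

\begin{proposition}
\label{lower}
A formula $F$ is a theorem of $R_\to$ if and only if $K \to F^*$ is a theorem of
$L$.
\end{proposition}

\begin{proof}
We show by induction that, if $\Gamma \vdash A$ in $R_\to$, then
$K, \Gamma^* \vdash A^*$ in the scheme-calculus. Contraction is immediate, and we
contract the copies of $K$ silently.
\begin{itemize}
\item {\em Axiom.} By conversion, $K \vdash o \to o$. We compose with
$A^* \vdash A^*$.

\item {\em Abstraction.} From $K, \Gamma^*, A^* \vdash B^*$, abs and suffixing
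give $K, \Gamma^* \vdash (B^* \to B^*) \to A^* \to B^*$. We also have
$K \vdash o \to (o \to o)$ and, by ax, suffixing, and abs,
$\vdash (o \to o) \to B^* \to B^*$. We compose these three judgements.

\item {\em Application.} From $K, \Gamma'^* \vdash A^*$, we obtain in turn
$(o \to o) \to A^*$ by prefixing, $o \to A^*$ by composing with $K$, and
$(A^* \to B^*) \to o \to B^*$ by suffixing. Composing with
$K, \Gamma^* \vdash (A \to B)^*$ gives $o \to o \to B^*$, and two conversions
give $B^*$.
\end{itemize}
The direct implication follows by abs and Theorem \ref{sound}.

Conversely, if $K \to F^*$ is a theorem of $L$, it is a theorem of $R_\to$. In any
semilattice model, let $o$ hold at $0$ only. Then $o \to A$ and $A$ hold at the
same points. So $K$ holds at $0$, and $F^*$ and $F$ hold at the same points.
Hence $F$ holds at $0$.
\end{proof}

\begin{theorem}
Provability in $\TN$ and provability in $\EN$ are 2-EXPTIME-complete.
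\end{theorem}

\begin{proof}
By Theorem \ref{upper} and Proposition \ref{lower}, the translation being
computable in polynomial time.
\end{proof}

\section{Finite models}
\label{secfmp}

We now show that the model of Section \ref{secsequents} is finite. Dickson's
lemma is used for this purpose as in \cite{MO,Lafont,OT}.

\begin{definition}[Matrix]
A {\em matrix} for a logic is a set with an operation for each connective and a
subset of {\em designated} elements, such that every theorem takes a designated
value under every assignment, and $b$ is designated whenever $a$ and $a \to b$
are. The logic has the {\em finite model property} if every non-theorem takes an
undesignated value in some finite matrix.
\end{definition}

\begin{proposition}
\label{finite}
For each closed set $\Phi$, there are finitely many facts.
\end{proposition}

\begin{proof}
We see pairs as vectors, ordered by contraction. By Dickson's lemma, the sequents
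over $\Phi$ that are not in $\Der$ have finitely many minimal elements. Let
$k \geq 2$ bound their entries. By the rules c$_1$ and c$_2$, a pair is in $\Der$
if and only if it has at least two formulas on the right and none of these
minimal elements is a contraction of it. So membership in $\Der$ depends only on
the truncation of the vector at $k$. The truncation of $x + y$ is determined by
those of $x$ and $y$. Hence membership in a fact also depends only on the
truncation, and there are finitely many truncated vectors.
\end{proof}

To cover $T_\to$ as well, we check that negation adds no implicational theorem.

\begin{proposition}
\label{conservative}
Every negation-free theorem $F$ of $\TN$ is a theorem of $T_\to$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the least closed set containing $F$. It consists of negation-free
formulas and their negations. By inspection of the rules, each $\Phi$-derivable
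sequent has the form $\Gamma \mid A_1, \ldots, A_k, \neg B$, with no other
negation. We show by induction that, in the negation-free scheme-calculus, for
every $C$, the judgements $\Theta_i \vdash C \to A_i$, for $1 \leq i \leq k$,
imply $\Gamma, \Theta_1, \ldots, \Theta_k \vdash C \to B$.

The rule id is trivial, use is a composition, and c$_1$ and c$_2$ are
contractions. For cut, the induction hypothesis for one premise supplies the
missing judgement of the other. For intro, with premise
$\Gamma, D \mid A, \neg B$, the induction hypothesis applied to $\vdash A \to A$
gives $\Gamma, D \vdash A \to B$. We discharge $D$ and compose with the given
judgement for $C \to D$. For move, we discharge $D$ and compose in the same way,
which gives $C \to C \to B$, and we convert.

By Proposition \ref{prefix} and Theorem \ref{subformula}, this applies to some
sequent $~\mid p \to p, \neg F$. Taking $C = (p \to p)$, we get a negation-free
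derivation of $\vdash (p \to p) \to F$. On such a derivation, the proof of
Theorem \ref{sound} uses only the axioms of $T_\to$.
\end{proof}

\begin{theorem}[Finite model property]
The logics $\TN$, $\EN$, and $T_\to$ have the finite model property.
\end{theorem}

\begin{proof}
Let $F$ be a non-theorem of $L$ and $\Phi$ a closed set containing it. The
elements of the matrix are the values $(\sem{A}, v(A))$ of the formulas $A$ whose
atoms are in $\Phi$. There are finitely many by Proposition \ref{finite}. The
values of $\neg A$ and $A \to B$ depend only on those of $A$ and $B$, which
defines the operations. An element $(X,b)$ is designated if $b = 1$ and
$\sem{p \to p} \subseteq X$ for some atom $p$ of $\Phi$.

If the value of $A \to B$ is designated, then $\sem{A} \subseteq \sem{B}$ and
$v(A) \leq v(B)$. So designated elements are closed under modus ponens. Under any
assignment, a theorem takes the value of one of its substitution instances, which
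is designated by Propositions \ref{prefix} and \ref{meta}.

Now assign to each atom of $\Phi$ its own value. If the value of $F$ were
designated, some sequent $~\mid p \to p, \neg F$ would be $\Phi$-derivable, by
Proposition \ref{truth}. By Theorem \ref{complete}, $(p \to p) \to F$ would be a
theorem, and so would $F$.

Finally, by Proposition \ref{conservative}, a non-theorem of $T_\to$ is refuted
by a finite matrix for $\TN$, in which we forget negation.
\end{proof}

\section{Future Work}

The proof of Proposition \ref{finite} gives no bound on the size of the matrices.
We do not know whether this size can be bounded by an elementary function of the
size of the refuted formula.

Another question is whether the method extends to fusion, the connective of
which implication is the residual. A hypothesis that is a fusion records the
application of one formula to another, and application is the operation we had to
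remove in order to forget the names.

\begin{thebibliography}{99}

\bibitem{AB}
A.~R. Anderson, N.~D. Belnap, Entailment: The Logic of Relevance and Necessity,
Vol.~I, Princeton University Press, 1975.

\bibitem{Urquhart84}
A.~Urquhart, The undecidability of entailment and relevant implication, The
Journal of Symbolic Logic 49 (1984) 1059--1073.

\bibitem{Kripke}
S.~A. Kripke, The problem of entailment (abstract), The Journal of Symbolic
Logic 24 (1959) 324.

\bibitem{BW}
N.~D. Belnap, J.~R. Wallace, A decision procedure for the system $E_{\bar I}$ of
entailment with negation, Zeitschrift f\"ur mathematische Logik und Grundlagen
der Mathematik 11 (1965) 277--289.

\bibitem{Padovani}
V.~Padovani, Ticket Entailment is decidable, Mathematical Structures in Computer
Science 23 (2013) 568--607.

\bibitem{BD}
K.~Bimb\'o, J.~M. Dunn, On the decidability of implicational ticket entailment,
The Journal of Symbolic Logic 78 (2013) 214--236.

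\bibitem{Schmitz}
S.~Schmitz, Implicational relevance logic is 2-EXPTIME-complete, The Journal of
Symbolic Logic 81 (2016) 641--661.

\bibitem{MO}
R.~K. Meyer, H.~Ono, The finite model property for BCK and BCIW, Studia Logica
53 (1994) 107--118.

\bibitem{DJ}
G.~Dowek, Y.~Jiang, On the expressive power of schemes, Information and
Computation 209 (2011) 1231--1245. Also arXiv:2304.11892.

\bibitem{MM}
E.~P. Martin, R.~K. Meyer, Solution to the P--W problem, The Journal of Symbolic
Logic 47 (1982) 869--887.

\bibitem{Girard}
J.-Y. Girard, Linear logic, Theoretical Computer Science 50 (1987) 1--102.

\bibitem{Lafont}
Y.~Lafont, The finite model property for various fragments of linear logic, The
Journal of Symbolic Logic 62 (1997) 1202--1208.

\bibitem{OT}
M.~Okada, K.~Terui, The finite model property for various fragments of
intuitionistic linear logic, The Journal of Symbolic Logic 64 (1999) 790--802.

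\bibitem{Meyer}
R.~K. Meyer, On coherence in modal logics, Logique et Analyse 14 (1971)
658--668.

\bibitem{Rackoff}
C.~Rackoff, The covering and boundedness problems for vector addition systems,
Theoretical Computer Science 6 (1978) 223--231.

\bibitem{DJLL}
S.~Demri, M.~Jurdzi\'nski, O.~Lachish, R.~Lazi\'c, The covering and boundedness
problems for branching vector addition systems, Journal of Computer and System
Sciences 79 (2013) 23--38.

\bibitem{MG}
R.~K. Meyer, S.~Giambrone, $R_+$ is contained in $T_+$, Bulletin of the Section
of Logic 9 (1980) 30--32.

\bibitem{Urquhart72}
A.~Urquhart, Semantics for relevant logics, The Journal of Symbolic Logic 37
(1972) 159--169.

\end{thebibliography}

\end{document}
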